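# A short proof of the Liouville hyperbolic souvlaki theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin, Federici and Georgakopoulos constructed a transient, Liouville, hyperbolic graph of bounded degree with a one-point boundary and no transient subtree. We give a short, elementary proof of their theorem using one explicit graph. We also give a new proof of their companion result, that some transient graph of bounded degree has no transient subgraph of finite genus.

## 1. Introduction

A graph is *Liouville* if all its bounded harmonic functions are constant. The main theorem of [3] is the following; the bound 14 is the one our construction gives.

**Theorem 1.** There is a connected graph $G$ of maximum degree at most 14 such that:

- (a) every subtree of $G$ is recurrent;
- (b) $G$ is transient;
- (c) $G$ is Liouville;
- (d) exactly one geodesic ray starts at each vertex, and any two geodesic rays eventually coincide;
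- (e) $G$ is Gromov-hyperbolic, and its boundary is a single point.

As explained in [3], this answers a question of Benjamini, and attaching a ray to each vertex gives a counterexample to the graph case of a conjecture of Benjamini and Schramm [1, Conjecture 1.11].

### Previous work

Transient graphs without transient subtrees were found by McGuinness and by Benjamini and Schramm (see [2, 3]). Two simple hyperbolic examples are reported in [3], but neither proves Theorem 1. Benjamini's example, a lattice in a horoball of $\mathbb H^4$, is transient and Liouville, but in its standard form it contains $\mathbb Z^3$ and hence a transient tree. The example of Hutchcroft and Nachmias is transient and has no transient subtree, but it has an infinite boundary and is not Liouville.

The proof in [3] glues finite "meatballs" along overlapping segments of a ray, the "skewer". Pete and Ray [10] gave a unimodular variant. They route their flow through a single layer of each meatball, and rely on the arguments of [3] for the other properties. We know of no other proof.

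### What is new

We keep the skewer and meatballs of [3], in which lengths double while the number of parallel paths triples. We change the meatballs and simplify the proof as follows.

- **Subtrees.** In [3], (a) is proved for a second, stretched graph, using a resistance lemma for graphs with few branch vertices. Here it follows from counting rays. The stretching and the lemma are not needed.
- **The Liouville property.** The proof in [3] uses the existence of sharp harmonic functions, martingale limits, and a separation argument with rotated paths. We replace these by one application of Cauchy–Schwarz, which shows that a bounded harmonic function is almost constant on the outermost layer of a meatball. From [3] we keep two observations: harmonic functions inherit the symmetries of a meatball, and the walk reaches the outermost layer with probability bounded below.
- **Geometry.** Our graph is a one-ended tree with extra edges inside its levels, in the manner of Kaimanovich's augmented trees [6]. This makes (d) immediate. It also gives a short, complete proof of hyperbolicity, whose details are skipped in [3].

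For transience we use a single random ray, which follows the outermost layers as the flow in [10] does.

The companion result on minors is independent of Theorem 1 and is proved in Section 4.

### Tools

For Theorem 1 we use only the following textbook facts about connected, locally finite graphs; see [8].

- *Flow criterion.* A graph is transient if and only if there is a unit flow $\theta$ from a vertex to infinity with finite energy $\sum_e\theta(e)^2$. In particular, it is transient if some random ray $\gamma$ from a fixed vertex has $\sum_e\mathbb P(e\in\gamma)^2<\infty$: take the expectation of the unit flow along $\gamma$.
- *Nash-Williams criterion.* If disjoint finite edge sets $\Pi_i$ each separate a fixed vertex from infinity and $\sum_i1/|\Pi_i|=\infty$, the graph is recurrent.
- *Minimum principle.* A function superharmonic on a finite proper vertex subset $D$ is bounded below on $D$ by its minimum on the outer vertex boundary of $D$.
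- *Dirichlet's principle.* A function harmonic on such a set $D$ minimises $\sum(f(u)-f(v))^2$, summed over the edges $uv$ meeting $D$, among all $f$ that agree with it outside $D$.

## 2. The graph

For an integer $j\ge0$, let $|j|$ be its number of binary digits, with $|0|=0$. For $k\ge1$ there are $2^{k-1}$ integers with $k$ digits, so

$$\sum_{j:\ |j|\ge k}3^{-|j|}=(2/3)^{k-1}.\tag{1}$$

For $n\ge0$, let $M_n$ be the finite graph whose vertices are the triples

$$(t,j,w)\quad\text{with}\quad t,j\in\mathbb Z_{\ge0},\qquad 2^n\le t+|j|<2^{n+2},\qquad w\in\{1,2,3\}^{|j|}.$$

Join $(t,j,w)$ to each of the following two triples, whenever it is a vertex of $M_n$:

- its *parent* $(t+1,\lfloor j/2\rfloor,w')$, by a *vertical* edge;
- its *left neighbour* $(t,j-1,w')$, by a *horizontal* edge.

In each case $w'$ is the prefix of $w$ of the required length.

**Form $G$ from disjoint copies of $M_0,M_1,\dots$ by identifying, for each $t\ge1$, all copies of $s_t=(t,0,\emptyset)$.** Repeated edges are merged.

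We call $t=t(v)$ the *level* of a vertex $v=(t,j,w)$, and $j$ its *position*. The ray $S=s_1s_2\cdots$ is the *skewer*. The *floor* $F_n$ is the set of vertices of $M_n$ at level 0. Put

$$S_n=\{s_t:2^n\le t<2^{n+1}\},\qquad U_n=M_0\cup\dots\cup M_{n-1}.$$

Thus $M_n$ meets the skewer in $S_n\cup S_{n+1}$. Three facts follow directly from the definition.

**Degrees.** A vertex off the skewer has one parent, at most four horizontal neighbours, and exactly six children unless it is on a floor, where it has none. A skewer vertex lies in at most two of the $M_n$, and in each it has at most six neighbours off the skewer. So all degrees are at most 14.

**Ancestors.** Every vertex of $G$ has exactly one parent, which is its only neighbour at a higher level. We count a vertex among its own ancestors. The ancestors of $(t,j,w)$ include $s_{t+|j|}$ and all later skewer vertices. In particular, $G$ is connected.

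**Separation.** The finite graphs $U_n$ exhaust $G$, and only those vertices of $U_n$ that lie in $S_n$ have neighbours outside $U_n$. So every ray starting in $U_n$ meets $S_n$.

## 3. Proof of Theorem 1

### (a) Subtrees are recurrent

Let $T$ be an infinite subtree of $G$ and let $o$ be a vertex of $T$. Let $\Pi_i$ be the set of edges that occur as the $i$th edge of a ray in $T$ from $o$. These sets are disjoint, and each separates $o$ from infinity in $T$.

Let $n$ be least with $2^n\ge t(o)+i$, where $i$ is so large that $o\in U_n$. For each edge of $\Pi_i$, choose a ray in $T$ from $o$ through it. Since $T$ is a tree, these rays are pairwise disjoint once they have taken $i$ steps. Each of them meets $S_n$, and needs at least $i$ steps to do so, because a step raises the level by at most 1. Hence

$$|\Pi_i|\le|S_n|=2^n<2(t(o)+i).$$

By the Nash-Williams criterion, $T$ is recurrent.

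### (b) Transience

Choose independently a uniform vertex $s_{x_n}\in S_n$ for each $n\ge0$, and a uniform infinite word $\omega$ in the letters $1,2,3$. Join $s_{x_n}$ to $s_{x_{n+1}}$ inside $M_n$ by the following path, all of whose words are prefixes of $\omega$.

1. Descend to the floor through the vertices with $(t,j)=(x_n-k,2^{k-1})$, for $k=1,\dots,x_n$.
2. Move right along the floor to position $2^{x_{n+1}-1}$.
3. Follow parents up to $s_{x_{n+1}}$.

Together these paths form a random ray $\gamma$ from $s_1$.

In $M_n$, at most $3\cdot2^n\cdot3^k$ vertical edges have their lower end at position $2^{k-1}$, and each is used with probability at most $2^{-n}3^{-k}$. In all of $G$, at most $2\cdot3^{|j|}$ floor edges join positions $j-1$ and $j$, and each is used with probability at most $3^{-|j|}$. No other edge is used. By (1),

$$\sum_e\mathbb P(e\in\gamma)^2\le3\sum_{n\ge0}\sum_{k\ge1}2^{-n}3^{-k}+2\sum_{j\ge1}3^{-|j|}=5.$$

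So $G$ is transient.

### (c) The Liouville property

Suppose that $h$ is a non-constant bounded harmonic function. Normalise it so that $\inf h=0$ and $\sup h=1$.

*Step 1: $h$ is almost constant on $F_n$.* Applying a permutation of $\{1,2,3\}$ to the $k$th letter of every word of length at least $k$ in $M_n$ gives an automorphism $\sigma$ of $G$. The function $h\circ\sigma-h$ is harmonic and finitely supported, so it is zero. Hence, within $M_n$, the value $h(t,j,w)$ does not depend on $w$. Write $h_j$ for the value at position $j$ of $F_n$.

At most $6|S_n\cup S_{n+1}|=18\cdot2^n$ edges join $M_n\setminus S$ to the skewer. Apply Dirichlet's principle on $M_n\setminus S$, comparing $h$ with the function that is zero there. Keeping only the floor edges in the energy of $h$, we get

$$\sum_j3^{|j|}(h_j-h_{j-1})^2\le18\cdot2^n,$$

where the sum is over consecutive positions $j-1,j$ of $F_n$. The positions of $F_n$ form an interval on which $|j|\ge2^n$. So Cauchy–Schwarz and (1) give

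$$\Big(\max_{F_n}h-\min_{F_n}h\Big)^2\le18\cdot2^n\,(2/3)^{2^n-1}\longrightarrow0.\tag{2}$$

*Step 2: if $\mu=\min_{F_n}h$, then $h\ge\mu/7$ on $U_n$.* Put $\varphi(t,j,w)=3^{-|j|}$, and let $v\in M_n\setminus(S\cup F_n)$. At the six children of $v$, the value of $\varphi$ is $\varphi(v)/3$. At the parent and at the left neighbour, if there is one, it is at most $3\varphi(v)$. At the other neighbours it is at most $\varphi(v)$. Since $6(\frac13-1)+2(3-1)=0$, the function $\varphi$ is superharmonic at $v$.

The function $h-\mu(1-\varphi)$ is non-negative on $S$ and on $F_n$, hence on all of $M_n$ by the minimum principle. Each $s_t\in S_n$ therefore has three neighbours $(t-1,1,w)\in M_n$ at which $h\ge2\mu/3$. So $h(s_t)\ge2\mu/14=\mu/7$. The minimum principle extends this bound from $S_n$ to $U_n$.

*Conclusion.* By Step 2, $\min_{F_n}h\le7\min_{U_n}h\to0$. The same argument for $1-h$ gives $\max_{F_n}h\to1$. This contradicts (2).

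### (d) Geodesic rays

Only a step to the parent raises the level, and it raises it by 1. So the only geodesic from a vertex $v$ to one of its ancestors is the path of successive parents. In particular, the ray of ancestors of $v$ is geodesic.

Conversely, for all large $n$, a geodesic ray from $v$ meets $S_n$, and $S_n$ consists of ancestors of $v$. So every geodesic ray from $v$ is the ray of its ancestors. This ray eventually follows the skewer.

### (e) Hyperbolicity

Let $d$ be the graph distance. We verify Gromov's four-point condition in the form

$$d(x,y)+d(u,v)\le\max\{d(x,u)+d(y,v),\ d(x,v)+d(y,u)\}+8.\tag{3}$$

The boundary, which is the set of geodesic rays up to bounded distance, is then a single point by (d).

Call two vertices on the same level *close* if they are equal or adjacent. We first check that passing to parents halves horizontal distances:

$(\ast)$ *The ends of a horizontal path of length at most 2 have close parents.*

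Indeed, the ends of a horizontal edge between positions $j-1$ and $j$ have equal parents if $j$ is odd, and adjacent parents if $j$ is even. This leaves only a path with two edges of the even kind. Its positions must be $j,j-1,j$, with $j\ge2$. Its ends then differ only in the last letter of their words, so they have the same parent.

Let $m(x,y)$ be the lowest level on which $x$ and $y$ have close ancestors. By $(\ast)$, their ancestors on all higher levels are also close, and

$$m(x,y)\le\max\{m(x,z),m(z,y)\}+1\quad\text{for all }z.\tag{4}$$

We claim that

$$\big|\,d(x,y)-\big(2m(x,y)-t(x)-t(y)\big)\big|\le1.\tag{5}$$

For the upper bound on $d(x,y)$, go through the two close ancestors. For the lower bound, take a geodesic from $x$ to $y$, with highest level $L$ and with $q$ horizontal edges. Then

$$d(x,y)\ge2L-t(x)-t(y)+q.$$

Replacing each vertex of the geodesic by its ancestor on level $L$ gives a horizontal walk of length at most $q\le2^{\lceil q/2\rceil}$. Applying $(\ast)$ repeatedly, we get $m(x,y)\le L+\lceil q/2\rceil$. Thus $2L+q\ge2m(x,y)-1$, which proves (5).

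In (3), we may assume by symmetry that $m(x,u)$ is the least of $m(x,u)$, $m(x,v)$, $m(y,u)$, $m(y,v)$. Then (4) gives

$$m(x,y)\le m(y,u)+1,\qquad m(u,v)\le m(x,v)+1.$$

Add these and apply (5). The levels cancel, leaving $d(x,y)+d(u,v)\le d(y,u)+d(x,v)+8$. This proves (3) and completes the proof of Theorem 1. $\square$

## 4. The companion theorem on minors

The other result of [3] is the following, here with maximum degree 4.

**Theorem 2.** There is a transient graph of maximum degree 4 in which every transient subgraph has a $K_r$ minor for every $r$. In particular, no transient subgraph embeds in a surface of finite genus.

The argument in Section 7 of the arXiv version of [3] first treats a graph of unbounded degree built from subdivided complete bipartite graphs. It then replaces vertices by binary trees, and regards the image of a subgraph $H$ under contraction of these trees as a minor of $H$. That step appears to need further justification, since $H$ may meet a tree in a disconnected set.

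We keep the subdivisions and binary trees, but start from graphs of large girth. This lets us argue directly in the bounded-degree graph. As in [3], we use Mader's theorem [9]: for each $r$ there is a constant $c_r$ such that every simple graph with $N$ vertices and no $K_r$ minor has at most $c_rN$ edges.

Write $\beta(H)$ for the dimension of the cycle space of a finite graph $H$. The first lemma is the standard contraction argument for large girth; compare [4, Chapter 7].

**Lemma 3.** Let $s\ge1$ be an integer. If a finite graph $H$ has no $K_r$ minor and has girth greater than $8s+2$, then $\beta(H)\le c_r|V(H)|/s$.

*Proof.* We may assume that $H$ is connected and contains a cycle. Take a maximal set of vertices at pairwise distances greater than $2s$, and a breadth-first spanning forest rooted at this set. Each tree has depth at most $2s$. It contains the ball of radius $s$ about its root, so it has at least $s$ vertices.

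By the girth assumption, contracting the trees creates no loops or parallel edges. The resulting minor has the same $\beta$ and at most $|V(H)|/s$ vertices. By Mader's theorem it has at most $c_r|V(H)|/s$ edges. $\square$

**Lemma 4.** Let $A$ and $B$ be vertex sets at distance at least $\ell\ge1$ in a finite graph $H$. Every unit flow from $A$ to $B$ has energy at least $\ell/(\beta(H)+|A|+|B|)$.

*Proof.* Identify $A$ to one vertex and $B$ to another. Identifying two vertices raises $\beta$ by at most 1, so the unit flows, if there are any, form an affine space of dimension $D\le\beta(H)+|A|+|B|-2$.

The unit flow of least energy has no directed cycle. It is therefore a convex combination of unit flows along $A$–$B$ paths that follow its direction. By Carathéodory's theorem, $D+1$ of these paths suffice, with weights $p_0,\dots,p_D$. There is no cancellation on any edge, so the energy is at least $\ell\sum_ip_i^2\ge\ell/(D+1)$. $\square$

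*Proof of Theorem 2.* Put $k_0=1$. For $i\ge1$, put $d_i=2^i$ and choose a $d_i$-regular bipartite graph $\Gamma_i$ of girth greater than $8d_i^2+2$, whose sides $A,B$ have size $k_i$, a power of 2 greater than $k_{i-1}$.

Such graphs exist by a known lifting argument (see [7]). Start from $K_{d_i,d_i}$. A *2-lift* doubles each vertex and replaces each edge by one of the two matchings between the corresponding pairs. This never lowers the girth. If the girth is $g$, a uniformly random 2-lift preserves the number of $g$-cycles in expectation, while the trivial lift doubles it. So some lift reduces it. Repeating this makes the girth, and the size, as large as we wish.

**Construction.** Form $Q_i$ from $\Gamma_i$ as follows. Make each vertex the root of a complete binary tree with $d_i$ leaves, one for each incident edge. Replace each edge by a path of length $d_i$ between the corresponding leaves. Then $Q_i$ has at most $3k_id_i^2$ vertices and girth greater than $8d_i^2+2$, and its sets of roots $A$ and $B$ are at distance at least $d_i$.

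Now start from a single *terminal* vertex. At stage $i=1,2,\dots$, make each of the $k_{i-1}$ current terminals the root of a complete binary tree with $k_i/k_{i-1}$ leaves. Then attach $k_i/d_i$ copies of $Q_i$ in series: identify the $k_i$ new leaves with the set $A$ of the first copy, and the set $B$ of each copy with the set $A$ of the next. The last set $B$ becomes the new set of terminals. The resulting infinite graph is connected and has maximum degree 4.

**Transience.** Send a unit flow forward from the initial vertex, splitting it evenly at every branching. At stage $i$ it has energy less than $1/k_{i-1}$ in the connecting trees. In each copy of $Q_i$ it has energy less than $1/k_i$ in the trees on each side, and exactly $1/k_i$ in the paths. Its total energy is at most $\sum_i(1/k_{i-1}+3/d_i)<\infty$.

**Subgraphs.** Let $H$ be a subgraph with no $K_r$ minor, and let $\theta$ be a unit flow in $H$ from a vertex to infinity. For all large $i$, the restriction of $\theta$ to each copy $Q$ of $Q_i$ is a unit flow from $A$ to $B$. Lemma 3 with $s=d_i^2$ gives $\beta(H\cap Q)\le3c_rk_i$. By Lemma 4, the energy of $\theta$ in $Q$ is at least

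$$\frac{d_i}{(3c_r+2)k_i}.$$

There are $k_i/d_i$ copies, so every sufficiently late stage contributes at least $1/(3c_r+2)$. Thus $\theta$ has infinite energy, and $H$ is not transient. Finally, a graph that embeds in a surface of finite genus has no $K_r$ minor for large $r$. $\square$
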